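\documentclass[reqno,tbtags,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\spa}{\mathop{\mathrm{span}}\nolimits}

\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Embedded flexible spherical cross-polytopes]{An elementary construction of embedded flexible spherical cross-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

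\begin{abstract}
We give a short self-contained proof of Gaifullin's theorem on the existence of embedded flexible cross-polytopes in open hemispheres of all dimensions. The vertices of our cross-polytope slide along coordinate great circles. Its flexibility follows from the defining property of an arithmetic progression, and the absence of self-intersections follows by solving a triangular system of equations. We obtain a little more than the original theorem: the cross-polytope is embedded in all its positions but one, rather than only near the equatorial position. We also compute its volume by cutting it into pieces that form two spherical lunes.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bS^n$ be the unit sphere in the Euclidean space~$\R^{n+1}$ with an orthonormal basis $\be_0,\ldots,\be_n$. The \textit{equator\/} $\bS^{n-1}$ and the open hemispheres $\bS^n_+$ and~$\bS^n_-$ consist of the points whose scalar product with~$\be_0$ is zero, positive, and negative respectively. A closed polyhedral surface is called \textit{flexible\/} if its shape can be changed continuously while its faces stay rigid, and \textit{embedded\/} if it has no self-intersections. A \textit{cross-polytope\/} in~$\bS^n$ is a polyhedral surface that is combinatorially the boundary of the $n$-dimensional analogue of the octahedron. Precise definitions are collected in Section~\ref{section_defin}.

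In Euclidean three-space, self-intersecting flexible octahedra were found by Bricard~\cite{Bri97}, and an embedded flexible polyhedron was found by Connelly~\cite{Con77}. Gaifullin~\cite{Gai14a} classified the flexible cross-polytopes in all spaces of constant curvature. In~\cite{Gai15} he proved that this classification contains embedded cross-polytopes lying in~$\bS^n_+$, for every~$n$. The restriction to an open hemisphere matters, since it excludes the trivial examples given by iterated suspensions over spherical polygons. The purpose of this paper is to give a simple proof of his main result \cite[Theorem~1.1]{Gai15}, in the following stronger form.

\begin{theorem}\label{theorem_main}
Let $n\ge 2$. The sphere~$\bS^n$ contains a flexible cross-polytope~$P_u$, with parameter $u\in\overline{\R}=\R\cup\{\infty\}$, such that:
\begin{enumerate}
\item $P_u$ is embedded for all $u\in\R$.
\item $P_0$ is a triangulation of the equator~$\bS^{n-1}$, isomorphic to the boundary of the regular $n$-dimensional cross-polytope.
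\item $P_u$ lies in~$\bS^n_+$ for $u>0$, and in~$\bS^n_-$ for $u<0$.
\item $P_\infty$ lies in the equator and is self-intersecting.
\end{enumerate}
\end{theorem}

In~\cite{Gai15}, property~(i) is asserted only for sufficiently small~$|u|$. The proof given there starts from the rational parametrization of the flexible cross-polytopes \textit{of the simplest type\/} obtained in~\cite{Gai14a}. All dihedral angles are computed by an induction based on Bricard's study of spherical quadrangles. Then an induction on the dimension shows that $P_0$ is a covering of the equator, and hence a homeomorphism. A shorter route is outlined in \cite[Remark~5.3]{Gai15}. It uses the same parametrization with rapidly growing parameters, and estimates showing that $P_0$ is close enough to the regular cross-polytope to be embedded.

Our proof uses none of these tools. Its idea is to place the $i$th pair of opposite vertices at the points
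\begin{equation}\label{eq_idea}
\cos\theta_i\,\be_{i-1}\pm\sin\theta_i\,\be_i,\qquad i=1,\ldots,n.
\end{equation}
Vertices from non-consecutive pairs are then orthogonal, and the four scalar products between the $i$th and the $(i+1)$st pairs are equal to $\pm\sin\theta_i\cos\theta_{i+1}$. So fixing all $2n(n-1)$ edge lengths imposes only $n-1$ equations on the $n$ angles~$\theta_i$, and this is why the cross-polytope flexes. It is embedded because each pair of vertices involves one new coordinate, and the two vertices of the pair have opposite signs of that coordinate. Theorem~\ref{theorem_main} will be proved along these lines in Sections~\ref{section_flex} and~\ref{section_embed}.

The volume bounded by a flexible polyhedron in a Euclidean space of dimension at least~$3$ does not change during the flexion. This is the \textit{Bellows Conjecture}, proved by Sabitov~\cite{Sab98} in dimension~$3$ and by Gaifullin~\cite{Gai14b} in general. Alexandrov~\cite{Ale97} disproved its analogue in~$\bS^3_+$ by a self-intersecting example, and Gaifullin \cite[Corollary~1.2]{Gai15} deduced from his theorem that there are embedded counterexamples in every~$\bS^n_+$. For our cross-polytope the volume is easy to find exactly. We write $\sigma_n$ for the volume of~$\bS^n$.

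\begin{theorem}\label{theorem_vol}
Let $P_u$ be the cross-polytope constructed in the proof of Theorem~\ref{theorem_main}. For $0<u<\infty$, the region of\/~$\bS^n_+$ bounded by~$P_u$ has volume
$$
\frac{\sigma_n}{2}-\frac{\sigma_n}{\pi}\arctan\bigl(\sqrt{n}\,u\bigr).
$$
\end{theorem}

\begin{cor}
For each $n\ge 2$, the open hemisphere~$\bS^n_+$ contains an embedded flexible cross-polytope whose volume decreases strictly during the flexion and takes every value in the interval $(0,\sigma_n/2)$.
\end{cor}

Theorem~\ref{theorem_vol} is proved in Section~\ref{section_volume} by a dissection. It agrees with the general formula of \cite[Theorem~7.8]{Gai15}, which was obtained from Schl\"afli's formula.

Let us indicate what is borrowed from earlier work. The cross-polytope constructed here is a very special member of Gaifullin's family of the simplest type (see Remark~\ref{rem_simplest}). It was found by choosing the parameters so that the matrix~$H$ of \cite[Section~3]{Gai15} becomes triangular, and then changing the coordinates. The device of moving the polyhedron into the open hemisphere by an isometry depending on the parameter is also taken from~\cite{Gai15}. Flexions in which the vertices slide along perpendicular lines go back to Dixon's first mechanism~\cite{Dix99}; see~\cite{Wun76} for its spherical version. Coordinate great circles and symmetric pairs of vertices are used in the construction of exotic flexible octahedra in~$\bS^3$ in~\cite{Gai25}. The triangular structure in Lemma~\ref{lem_embed} is the one familiar from the fans of Bott towers~\cite{GrKa94}. A different, synthetic approach to cross-polytopes of the simplest type in Euclidean spaces has recently been given by Stachel~\cite{Sta26}. Our proofs do not rely on any result of these papers.

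\section{Definitions}\label{section_defin}

We specialize the definitions of \cite[Section~2]{Gai15} to spherical cross-polytopes. Let
$$
K_n=\bigl\{x\in\R^n\bigm| |x_1|+\cdots+|x_n|=1\bigr\}
$$
be the boundary of the regular cross-polytope, with its natural triangulation. Its $2n$ vertices form $n$ pairs of \textit{opposite\/} vertices. A \textit{facet\/} is an $(n-1)$-simplex of~$K_n$; it has one vertex in each pair. Two facets are \textit{adjacent\/} if they share an $(n-2)$-simplex. The graph of this adjacency relation is the graph of the $n$-dimensional cube.

\begin{defin}
Let $\ba_1,\bb_1,\ldots,\ba_n,\bb_n$ be points of~$\bS^n$ such that any choice of one point from each pair $\{\ba_i,\bb_i\}$ gives linearly independent vectors. The \textit{cross-polytope\/} with these vertices is a mapping $P\colon K_n\to\bS^n$ that sends the vertices with $x_i=1$ and $x_i=-1$ to $\ba_i$ and~$\bb_i$ respectively, and sends every simplex homeomorphically onto the spherical simplex spanned by the images of its vertices. (The choice of these homeomorphisms plays no role.) We call~$P$ \textit{embedded\/} if it is injective. We call~$P$ \textit{non-degenerate\/} if there are no $(n-1)$-dimensional subcomplexes $K'$ and~$K''$ with $K'\cup K''=K_n$ such that $P(K'\cap K'')$ lies in an $(n-2)$-dimensional great sphere.
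\end{defin}

\begin{defin}
A \textit{flexible cross-polytope\/} is a continuous family of cross-polytopes~$P_u$ with constant edge lengths such that $P_u$ is non-degenerate with finitely many exceptions, and $P_{u}$ and~$P_{u'}$ are not congruent whenever $u\ne u'$ are sufficiently close.
\end{defin}

Here a \textit{congruence\/} is an orientation-preserving isometry of~$\bS^n$ taking each vertex of one cross-polytope to the corresponding vertex of the other. The same convention is needed in~\cite{Gai15}, since there, as here, $P_{-u}$ is the mirror image of~$P_u$.

\section{The flexible cross-polytope}\label{section_flex}

For $t\in[0,1]$, let $q_0,q_1,\ldots,q_{n+1}$ be the arithmetic progression with $q_0=t$ and $q_{n+1}=1-t$. The terms $q_1,\ldots,q_n$ are always positive. Consider the pairwise orthogonal vectors
$$
\bw_i=\sqrt{q_iq_{i+1}}\;\be_i,\qquad i=0,\ldots,n.
$$
All of them are non-zero, except that $\bw_0=0$ for $t=0$ and $\bw_n=0$ for $t=1$. We put
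\begin{equation}\label{eq_vertices}
\ba_i=\frac{\bw_{i-1}+\bw_i}{\sqrt2\,q_i}\,,\qquad
\bb_i=\frac{\bw_{i-1}-\bw_i}{\sqrt2\,q_i}\,,\qquad i=1,\ldots,n.
\end{equation}
These points depend continuously on $t\in[0,1]$, and have the form~\eqref{eq_idea}.

\begin{lem}\label{lem_flex}
For every $t\in[0,1]$, the points~\eqref{eq_vertices} are the vertices of a cross-polytope~$Q_t$ in~$\bS^n$. The edge lengths of~$Q_t$ do not depend on~$t$, whereas $\langle\ba_1,\bb_1\rangle$ is a strictly increasing function of~$t$.
\end{lem}

\begin{proof}
The vectors $\ba_i$ and~$\bb_i$ have unit length, because
$$
|\bw_{i-1}\pm\bw_i|^2=q_i(q_{i-1}+q_{i+1})=2q_i^2.
$$
Let $\bv_j$ be either of the points $\ba_j$ and~$\bb_j$. Then $\langle\bv_i,\bv_j\rangle=0$ for $|i-j|\ge 2$, and
$$
\langle\ba_i,\bv_{i+1}\rangle=-\langle\bb_i,\bv_{i+1}\rangle=\frac{|\bw_i|^2}{2q_iq_{i+1}}=\frac12\,.
$$
Thus the edge lengths are constant, and equal to $\pi/2$, $\pi/3$, or~$2\pi/3$. For $t<1$, the vectors $\bv_1,\ldots,\bv_n$ are linearly independent, since the last non-zero coordinate of~$\bv_i$ is the one at~$\be_i$. Their Gram matrix is constant, so they are independent for $t=1$ as well. Finally,
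\[
\langle\ba_1,\bb_1\rangle=\frac{q_0-q_2}{2q_1}=\frac{q_0}{q_1}-1=\frac{(n+1)t}{1+(n-1)t}-1.\qedhere
\]
\end{proof}

\begin{lem}\label{lem_nondeg}
Let $0<t<1$. Then the $n+1$ vertices of any two adjacent facets of~$Q_t$ form a basis of\/~$\R^{n+1}$, so no dihedral angle of~$Q_t$ equals $0$ or~$\pi$. Moreover, $Q_t$ is non-degenerate.
\end{lem}

\begin{proof}
These vertices are $\ba_k$ and~$\bb_k$ for some~$k$, together with a non-zero multiple of $\bw_{i-1}\pm\bw_i$ for each $i\ne k$. Their span contains $\bw_{k-1}$ and~$\bw_k$, and hence, successively, all the vectors $\bw_0,\ldots,\bw_n$. So it is the whole of~$\R^{n+1}$.

Let $K_n=K'\cup K''$, where both subcomplexes contain a facet. We must find $n$ vertices in $K'\cap K''$ with linearly independent images. If $K'\cap K''$ contains a facet, we take its vertices. Otherwise, the facets are split into two non-empty classes. The graph of the cube cannot be disconnected by deleting one edge, so $K'\cap K''$ contains two distinct $(n-2)$-simplices. Take the vertices of the first, and one further vertex of the second. These $n$ vertices include at most one opposite pair. Hence they are among the vertices of two adjacent facets, and their images are independent.
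\end{proof}

\section{Embeddedness and the hemisphere}\label{section_embed}

\begin{lem}\label{lem_embed}
The cross-polytope~$Q_t$ is embedded for $0\le t<1$, and $Q_0$ is a homeomorphism of~$K_n$ onto the equator. The cross-polytope~$Q_1$ is not embedded.
\end{lem}

\begin{proof}
Define $\Phi\colon\R^n\to\R^{n+1}$ by
$$
\Phi(x)=\sum_{i=1}^n\bigl(|x_i|\,\bw_{i-1}+x_i\bw_i\bigr).
$$
The $i$th summand equals $\sqrt2\,q_i|x_i|\,\ba_i$ if $x_i\ge0$, and $\sqrt2\,q_i|x_i|\,\bb_i$ if $x_i\le 0$. So we may take $Q_t(x)=\Phi(x)/|\Phi(x)|$ for $x\in K_n$. Collecting terms, we get
\begin{equation}\label{eq_Phi}
\Phi(x)=|x_1|\,\bw_0+y_1\bw_1+\cdots+y_n\bw_n,
\end{equation}
where
$$
y_1=x_1+|x_2|,\quad\ldots,\quad y_{n-1}=x_{n-1}+|x_n|,\quad y_n=x_n.
$$
For any given $y$, this system has exactly one solution, namely $x_n=y_n$, $x_{n-1}=y_{n-1}-|x_n|$, and so on. Thus $x\mapsto y$ is a homeomorphism of~$\R^n$ onto itself.

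If $t<1$, then $\bw_1,\ldots,\bw_n$ are non-zero, and so $\Phi$ is injective. Suppose that $Q_t(x)=Q_t(x')$ for $x,x'\in K_n$. Then $\Phi(x)=c\,\Phi(x')=\Phi(cx')$ for some $c>0$. Hence $x=cx'$, which forces $c=1$. So $Q_t$ is embedded. If $t=0$, then $\bw_0=0$ and the image of~$\Phi$ is the whole hyperplane~$\be_0^{\bot}$. Therefore $Q_0$ is a continuous bijection of the compact space~$K_n$ onto the equator. If $t=1$, then $\bw_n=0$, and so $\ba_n=\bb_n$.
\end{proof}

\begin{lem}\label{lem_hemi}
There is a continuous family of isometries~$R_t$ of\/~$\bS^n$, $t\in[0,1]$, such that $R_t\circ Q_t$ lies in~$\bS^n_+$ for $0<t<1$, and lies in the equator for $t=0$ and $t=1$.
\end{lem}

\begin{proof}
Put
$$
\bp=\sum_{i=0}^n(n+1-i)\sqrt{\frac{q_0q_{n+1}}{q_iq_{i+1}}}\;\be_i,
$$
where $q_0$ is cancelled in the term with $i=0$, and $q_{n+1}$ is cancelled in the term with $i=n$. The vector~$\bp$ is continuous in $t\in[0,1]$ and has non-negative coordinates. It never vanishes, since its first coordinate is positive for $t<1$ and its last coordinate is positive for $t>0$. We have
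\begin{equation}\label{eq_pw}
\langle\bp,\bw_i\rangle=(n+1-i)\sqrt{t(1-t)},\qquad i=0,\ldots,n.
\end{equation}
Hence all the products $\langle\bp,\bw_{i-1}\pm\bw_i\rangle$ are positive for $0<t<1$, and vanish for $t=0,1$. The same then holds for the scalar product of~$\bp$ with any point of~$Q_t$.

It remains to move $\bp/|\bp|$ to~$\be_0$ continuously. The vector $\bd=\be_0+\bp/|\bp|$ is non-zero, because $\langle\bp,\be_0\rangle\ge0$. So we can take for~$R_t$ the symmetry $\bv\mapsto 2\langle\bv,\bd\rangle\,\bd/|\bd|^2-\bv$ in the line spanned by~$\bd$, which interchanges $\bp/|\bp|$ and~$\be_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
Let $S$ be the reflection in the equator. For $0\le u\le\infty$, put $t=u^2/(1+u^2)\in[0,1]$ and
$$
P_u=R_t\circ Q_t,\qquad P_{-u}=S\circ R_t\circ Q_t.
$$
By Lemma~\ref{lem_hemi}, the two formulae agree for $u=0$ and for $u=\infty$. So we obtain a continuous family parametrized by the circle~$\overline{\R}$. Properties (i)--(iv) follow at once from Lemmas~\ref{lem_embed} and~\ref{lem_hemi}. (For~(ii), note that $R_0$ takes the equator~$Q_0(K_n)$ into, and hence onto, the equator.)

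The edge lengths of~$P_u$ are constant by Lemma~\ref{lem_flex}, and $P_u$ is non-degenerate for $u\ne0,\infty$ by Lemma~\ref{lem_nondeg}. Finally, suppose that an isometry takes $P_u$ to~$P_{u'}$, where $u\ne u'$. Comparing the values of $\langle\ba_1,\bb_1\rangle$, we see from Lemma~\ref{lem_flex} that $u'=-u$ and $u\ne0,\infty$. The vertices of~$P_u$ then span~$\R^{n+1}$, so the isometry is~$S$, which reverses the orientation. Thus the cross-polytopes~$P_u$ are pairwise non-congruent.
\end{proof}

\section{The volume}\label{section_volume}

Throughout this section, $0<u<\infty$ and $t=u^2/(1+u^2)$. For $0\le k\le l\le n$, let $\bh_{k,l}$ be the point of the affine hull of $\bw_k,\ldots,\bw_l$ nearest to the origin. Since the vectors~$\bw_i$ are orthogonal, we have
\begin{equation}\label{eq_h}
\frac1{|\bh_{k,l}|^2}=\sum_{i=k}^l\frac1{|\bw_i|^2}=\sum_{i=k}^l\frac1{q_iq_{i+1}}=\frac{l-k+1}{q_kq_{l+1}}\,.
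\end{equation}
The last equality is the usual telescoping identity for an arithmetic progression.

\begin{proof}[Proof of Theorem~\ref{theorem_vol}]
We may replace $P_u$ by the isometric cross-polytope~$Q_t$. By~\eqref{eq_Phi}, the mapping $(s,x)\mapsto s\bw_0+\Phi(x)$ is a homeomorphism of $\R\times\R^n$ onto~$\R^{n+1}$ that commutes with multiplication by positive numbers. It takes the hyperplane $s=0$ to the cone over~$Q_t$. Let $C$ be the image of the half-space $s\ge0$. Then $C\cap\bS^n$ is a region bounded by~$Q_t$. By~\eqref{eq_pw}, it lies in the open hemisphere centred at $\bp/|\bp|$, so it is the region whose volume we need.

Cutting $\R^n$ into orthants, we cut $C$ into $2^n$ simplicial cones with the generators
$$
\bw_0,\quad \bw_0+\varepsilon_1\bw_1,\quad\ldots,\quad\bw_{n-1}+\varepsilon_n\bw_n,\qquad \varepsilon_i=\pm1.
$$
For each of these cones, put $\eta_0=1$ and $\eta_i=-\varepsilon_i\eta_{i-1}$, $i=1,\ldots,n$. The orthogonal transformation $\bw_i\mapsto\eta_i\bw_i$ takes $\bw_{i-1}+\varepsilon_i\bw_i$ to $\eta_{i-1}(\bw_{i-1}-\bw_i)$. So it takes our cone to the cone with the generators
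$$
\bw_0,\quad\bb_1,\quad\eta_1\bb_2,\quad\ldots,\quad\eta_{n-1}\bb_n.
$$
The row $(\eta_1,\ldots,\eta_n)$ runs over all rows of signs, and $\eta_n$ does not occur in this list. So we get $2^{n-1}$ cones, each of them twice. As $\bw_0,\bb_1,\ldots,\bb_n$ is a basis, these $2^{n-1}$ cones tile the wedge
$$
\R_{\ge0}\,\bw_0+\R_{\ge0}\,\bb_1+L,\qquad L=\spa(\bb_2,\ldots,\bb_n).
$$
If $\varphi$ is the angle of this wedge, then it meets~$\bS^n$ in a lune of volume $\sigma_n\varphi/(2\pi)$. Hence the required volume is $\sigma_n\varphi/\pi$.

The affine hull of $\bw_1,\ldots,\bw_n$ is $\bw_1+L$. Therefore the projections of $\bw_0$ and $\bw_0-\bw_1$ to~$L^{\bot}$ are $\bw_0$ and $\bw_0-\bh_{1,n}$, and $\varphi$ is the angle between them. Since $\bh_{1,n}\perp\bw_0$, this angle is acute, and~\eqref{eq_h} gives
$$
\tan^2\varphi=\frac{|\bh_{1,n}|^2}{|\bw_0|^2}=\frac{q_{n+1}}{nq_0}=\frac1{nu^2}\,.
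$$
Thus $\varphi=\pi/2-\arctan(\sqrt n\,u)$, as required.
\end{proof}

\begin{remark}\label{rem_simplest}
Let $\psi_k\in(0,\pi)$ be the dihedral angle between the facet $[\bb_1\ldots\bb_n]$ and the adjacent facet containing~$\ba_k$. The projections of $\ba_k$ and~$\bb_k$ to the orthogonal complement of their common face are positive multiples of $\bh_{0,k-1}\pm\bh_{k,n}$. So, by~\eqref{eq_h},
$$
\tan\frac{\psi_k}{2}=\frac{|\bh_{k,n}|}{|\bh_{0,k-1}|}=\frac1u\sqrt{\frac{k}{n+1-k}}\,.
$$
These tangents remain proportional to each other during the flexion. According to \cite[Remark~3.3]{Gai15}, this means that $P_u$ is a flexible cross-polytope of the simplest type.
\end{remark}

\end{document}
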